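\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\numberwithin{remark}{section}

\begin{document}

\title[Stability at the critical regularity]
{Stability of the periodic quintic nonlinear Schr\"odinger equation at the critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $-iu_t+u_{xx}=\pm|u|^4u$ on the circle, with data in $L^2$ which need have no further Sobolev regularity. It is known to be ill-posed in $H^s$ for $s<0$ and globally well-posed for $s>0$. Christ, Colliander and Tao conjectured well-posedness at $s=0$. We prove this for data with an arbitrarily small amount of conormal regularity at one point. These form a scale-critical subspace of $L^2$, which contains every $L^2$ function with monotone Fourier coefficients, and on which Picard iteration fails. The flow extends continuously to this space, for all time, for any mass in the defocusing case and below the ground state mass in the focusing case. The conjecture for arbitrary $L^2$ data remains open.
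\end{abstract}

\maketitle

\section{A stable Cauchy problem at the critical regularity}

A solution map may fail to be smooth and still be continuous. At a critical regularity, where iteration breaks down only narrowly, it can be hard to tell whether this is what happens. This paper concerns the basic periodic example,
\begin{equation}\label{NLS}\tag{NLS}
-iu_t+u_{xx}=\omega|u|^4u,\qquad u(0)=f,
\end{equation}
on $\T=\R/2\pi\Z$, with $\omega=+1$ (defocusing) or $\omega=-1$ (focusing). The mass $\int|u|^2dx$ is conserved, and it is also the quantity left invariant by scaling. We call $f\in L^2(\T)$ \emph{admissible} if $\omega=+1$, or if $\omega=-1$ and $\int|f|^2dx<\sqrt3\pi/2$, the mass of the ground state on the line. Smooth admissible data have global smooth solutions.

Both sides of $L^2$ are now understood. Below it, Christ, Colliander and Tao \cite{CCT} showed that a high frequency, invisible in $H^s$ for $s<0$, can change the zero mode by a fixed amount in an arbitrarily short time. In the same paper they conjectured local and global well-posedness for all $s\ge0$, and noted that $s=0$ was open even for small data. Above it, Bourgain \cite{B} proved local well-posedness for $s>0$. After much intermediate work (see \cite{D,SY}), Xu, Yang and Zhang \cite{XYZ} proved global well-posedness for all $s>0$ and all admissible data.

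At $s=0$ the obstacle is the $L^6$ Strichartz estimate, which loses exactly $(\log N)^{1/6}$ at frequency $N$ \cite{B,DFGGL}. The loss occurs for the Dirichlet kernel, that is, for a wave concentrated at a point. Kishimoto \cite{K} used the same data to show that the solution map cannot be $C^5$ on $L^2$, and it is stated in \cite{DFGGL} that it is not uniformly continuous. A wave of size $\eps$ concentrated at scale $1/N$ evolves nonlinearly on the time scale $(\eps^4\log N)^{-1}$. An $L^2$ function can contain infinitely many such waves, with time scales tending to zero, so there need be no time interval on which its solution is close to a linear one.

We show that the flow is nevertheless well defined and continuous on data of this kind. Let $\Delta_j$, $j\ge0$, be smooth Littlewood--Paley projections with real even symbols, supported in $2^{j-1}\le|k|\le2^{j+1}$ for $j\ge1$. Let $|x|$ be the distance from $x$ to $0$ in $\T$. For $0<\sigma\le1$ define
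\[
\|f\|_{X^\sigma}^2:=\sum_{j\ge0}\big\|(1+2^j|x|)^\sigma\Delta_jf\big\|_{L^2}^2 .
\]
This is one of Bony's two-microlocal spaces \cite{Bony}. We have $H^\sigma\subset X^\sigma\subset L^2$, and smooth functions are dense in $X^\sigma$. The space is critical, since concentration at the origin costs nothing in its norm. For example, it contains the periodization of
\[
\sum_j\eps_j2^{j/2}\varphi_j(2^jx)
\]
for \emph{every} square-summable sequence $\eps_j$, if the $\varphi_j$ are bounded in the Schwartz class and have spectrum in $\{1\le|\xi|\le2\}$. So no Sobolev weight tending to infinity, however slowly, is finite on all of $X^\sigma$. For $\sigma<1/2$, summation by parts shows that $X^\sigma$ contains every $L^2$ function whose Fourier coefficients are monotone on $k\ge0$ and on $k\le0$. The normalized Dirichlet kernels are then bounded in $X^\sigma$, so the first Picard iterate is unbounded on bounded sets \cite{K}.

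\begin{theorem}\label{thm:main}
Let $\omega=\pm1$, $0<\sigma\le1$ and $T>0$. The solution map $f\mapsto u$ of \eqref{NLS}, defined for smooth admissible data, has a unique continuous extension from the admissible data in $X^\sigma$ to $C([-T,T];L^2(\T))$. The resulting solutions conserve mass.
\end{theorem}

A sequence which is bounded in $X^\sigma$ and converges in $L^2$ also converges in $X^{\sigma/2}$. Hence on bounded subsets of $X^\sigma$ the solution map is continuous for the $L^2$ topology itself.

The proof also shows that the mechanism of \cite{CCT} is absent. Up to a polynomially small error, high frequencies act on low ones only through their mass.

\begin{theorem}\label{thm:low}
There is $c=c(\sigma)>0$ with the following property. Let $\mathcal K\subset X^\sigma$ be a compact set of admissible data, let $T>0$, and let $N$ be sufficiently large depending on $\mathcal K$ and $T$. If $f,g\in\mathcal K$ have the same mass and $\hat f(k)=\hat g(k)$ for $|k|\le N$, then their solutions satisfy
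\[
\sup_{0\le t\le T}\ \sup_{k\in\Z}\big|\widehat{u_f(t)}(k)-\widehat{u_g(t)}(k)\big|\le N^{-c}.
\]
\end{theorem}

These results fall short of the full conjecture, since $X^\sigma$ is a proper subspace of $L^2$. Also, solutions are defined as limits of smooth ones. We do not prove that $|u|^5$ is integrable, nor that the $X^\sigma$ regularity persists.

The argument runs as follows. At frequencies up to $N$ the equation is perturbative on time steps of length $1/\log N$, so errors can grow by a power of $N$ in unit time. We must show that an error loses a larger power in travelling from high frequencies to low. A wave concentrated at the origin has a Fourier transform which is bounded in support and smooth, at the same scale. One interaction cannot greatly enlarge the support, and by Galilean invariance it cannot greatly reduce the smoothness. Waves whose scales are separated by a gap hardly interact (Section \ref{sec:sep}). We therefore place a barrier at every dyadic scale, and let each barrier wear away at a rate given by the mass near it. Since the total mass is bounded, most barriers survive, and an error must cross them all (Section \ref{sec:trunc}).

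Several ingredients are borrowed. Logarithmic time steps come from Herr and Kwak \cite{HK}. The absorption of a logarithmic loss by a deteriorating weight goes back to Yudovich \cite{Y} and Bahouri and Chemin \cite{BC}. We also use the Galilean vector field \cite{GV}, frequency envelopes \cite{Tao} and the space $V^2$ \cite{HHK}. Lemma \ref{lem:sector} is a real-variable form of an interpolation argument in \cite{DFGGL}.

We write $\av F$ for the mean over $\T$, $\|f\|^2=\av{|f|^2}$, and $L^p(I)=L^p(I\times\T)$. The free evolution is $E(t)f=\sum\hat f(k)e^{i(kx+k^2t)}$. We quote two results from \cite{XYZ}.

\smallskip
\noindent\textbf{(A)} \cite[Theorem 1.2]{XYZ}. If $\hat f$ is supported on $m$ points, then $\|E(t)f\|_{L^6(I)}^6\lesssim(1+|I|\log(2+m))\|f\|^6$ for every interval $I$.

\smallskip
\noindent\textbf{(B)} \cite[\S4; see also \S1.2]{XYZ}. For every admissible bound $M_0$ on $\|f\|^2$ there are $c_1,C_1>0$ such that, for all large $R$, smooth data with $\|f\|^2\le M_0$ and $\|f\|_{H^1}\le R$ have solutions with $\|u\|_{L^6([0,c_1/\log R])}\le C_1$.

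\smallskip
\noindent Statement (B), which rests on Dodson's theorems on the line, is not needed for small mass.

\section{Separation of low and smooth waves}\label{sec:sep}

We first remove the trivial interactions. Given $f_1,\dots,f_n$, with $n=4$ or $6$, put $F_i=f_i$ for odd $i$ and $F_i=\bar f_i$ for even $i$. A \emph{pair} is a set $\{i,j\}$ with $i+j$ odd. Let $\pi$ run over the partitions of the indices into pairs, and define
\begin{equation}\label{kappa}
\begin{split}
\kappa_4&=\av{F_1F_2F_3F_4}-\sum_\pi\prod_{\{i,j\}\in\pi}\av{F_iF_j},\\
\kappa_6&=\av{F_1\cdots F_6}-\sum_{\text{pairs}}\av{F_iF_j}\,\kappa_4(\text{the other four})-\sum_\pi\prod_{\{i,j\}\in\pi}\av{F_iF_j}.
\end{split}
\end{equation}
Define $\cN_{n-1}$ by $\av{\cN_{n-1}(f_1,\dots,f_{n-1})\bar f_n}=\kappa_n$. We call $f_1,\dots,f_{n-1}$ the \emph{inputs} and $f_n$ the \emph{test function}. When all entries equal $u$, the numbers $\kappa_n(u)$ are real, and
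\[
|u|^4u=\cN_5(u)+6\|u\|^2\cN_3(u)+(3\kappa_4(u)+6\|u\|^4)u .
\]
Thus, with $M=\|f\|^2$, a smooth function $u=e^{i\omega\theta}U$ solves \eqref{NLS} when
\begin{equation}\label{ren}
-iU_t+U_{xx}=\omega\cN(U),\qquad \cN:=\cN_5+6M\cN_3,
\end{equation}
$U(0)=f$, and $\theta(t)=\int_0^t(3\kappa_4(U)+6M^2)\,ds$.

Let $S_a$ be the projection to frequencies in $[-2^a,2^a)$. For an integer $a\geq0$, let $Q_a$ be the orthogonal projection onto those $f$ for which $\hat f$ vanishes on $[-2^a,2^a)$ and is constant on each dyadic interval $[j2^a,(j+1)2^a)$. For integer indices all these projections commute. The $S_a$ increase, the $Q_a$ decrease, and $S_aQ_b=0$ for $a\le b$. Let $B_hf=e^{ihx}f$, and let $P_J$ project to frequencies in $J$. If $f\in\ran Q_b$ and $\|f\|\le1$, then
\begin{equation}\label{smooth}
\|P_Jf\|\le(|J|2^{-b})^{1/2},\qquad \|B_hf-f\|\le2(|h|2^{-b})^{1/2}
\end{equation}
for dyadic $J$ with $|J|\le 2^b$ and integers $|h|\le2^b$.

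For the rest of this section $L$ is a large integer and $I$ is any interval of length at most $1/L$. Let $f_i\in\ran S_{L+1}$ have norm at most $1$, and put
\[
\Lambda_n=\int_I\kappa_n(E(t)f_1,\dots,E(t)f_n)\,dt .
\]
From now on $F_i$ is $E(t)f_i$ or its conjugate, according to parity. H\"older's inequality and (A) give $|\Lambda_n|\lesssim1$. Since
\[
E(t)B_hf(x)=e^{i(hx+h^2t)}(E(t)f)(x+2ht),
\]
$\Lambda_n$ is unchanged when $B_h$ is applied to all entries.

\begin{lemma}\label{lem:cubic}
For each $i$ we have $|\Lambda_4|\lesssim\|\hat f_i\|_\infty^{1/2}$.
\end{lemma}

\begin{proof}
Put $\delta=\|\hat f_i\|_\infty$ and
\[
X_{m,n}=\sum_k|\hat f_1(k)\hat f_2(k+m)\hat f_3(k+m+n)\hat f_4(k+n)|\le\delta .
\]
Integration in time gives $|\Lambda_4|\lesssim X_{0,0}+\sum_{mn\ne0}X_{m,n}/|mn|$. Applying Cauchy--Schwarz in two ways, we get $X_{m,n}\le\min(\alpha_m,\beta_n)$ with $\sum\alpha_m,\sum\beta_n\le1$. So $X_{m,n}\le\delta^{1/2}\alpha_m^{1/4}\beta_n^{1/4}$, and H\"older's inequality finishes the proof.
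\end{proof}

The next lemma says that smoothness on the Fourier side is inherited by the output.

\begin{lemma}\label{lem:leibniz}
Let $a<b\le L$. If all inputs lie in $\ran Q_b$ and $Q_af_n=0$, then $|\Lambda_n|\lesssim2^{-(b-a)/4}$.
\end{lemma}

\begin{proof}
Apply $B_h$ to all entries and average over $1\le h\le h_0:=\lfloor2^{(a+b)/2}\rfloor$. By \eqref{smooth}, removing $B_h$ from the inputs costs $O(2^{-(b-a)/4})$. The Fourier transform of $f_n$ is the sum of a sequence supported in $[-2^a,2^a)$ and a sequence with mean zero on each dyadic interval of length $2^a$. Averaging over $h$ reduces the norm of the first to $O((2^a/h_0)^{1/2})$ and that of the second to $O(2^a/h_0)$.
\end{proof}

Fix a real Schwartz function $\chi(t)$ adapted to an interval of length $1/L$ containing $I$, with $\chi\ge1$ on $I$ and spectrum in $[-L,L]$. By summing over translates, (A) holds on $\R\times\T$ with any positive power of $|\chi|$ as a weight.

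\begin{lemma}\label{lem:sector}
Let $N\ge L$ be a power of two. Write $J\sim J'$ for dyadic intervals of length $N$ at distance at most $4N$. Let $f,g\in\ran S_{L+2}$ have norm at most $1$, and set
\[
D(f,g)=\sum_{J\sim J'}E(t)P_Jf\ \overline{E(t)P_{J'}g}-\av{f\bar g}.
\]
Then $\|\chi D(f,g)\|_{L^3(\R\times\T)}\lesssim\max_{J\sim J'}(\|P_Jf\|\|P_{J'}g\|)^{1/4}$.
\end{lemma}

Note that $E(t)f\,\overline{E(t)g}$ agrees with $\av{f\bar g}+D(f,g)$ at spatial frequencies $|m|\le4N$.

\begin{proof}
Subtract from each summand its spatial mean, and multiply by $\chi$. The result has $L^3$ norm $O(\|P_Jf\|\|P_{J'}g\|)$. Its space-time spectrum lies in the sector
\[
\{(m,\tau):m\ne0,\ |\tau-2k_Jm|\le CN|m|\},
\]
where $k_J$ is the center of $J$. These sectors have bounded overlap. The corresponding projections $\Sigma_J$ are uniformly bounded on $L^6$, being built from Riesz projections after a shear. So $(G_{J,J'})\mapsto\sum_{J\sim J'}\Sigma_JG_{J,J'}$ maps $\ell^2L^2$ to $L^2$ and $\ell^1L^6$ to $L^6$, hence $\ell^{4/3}L^3$ to $L^3$. Finally, $\sum_{J\sim J'}\|P_Jf\|\|P_{J'}g\|\lesssim1$.
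\end{proof}

We come to the main estimate. It is essential that the bound depends only on the width of the gap, with no loss in $L$, and that the test function is arbitrary.

\begin{lemma}\label{lem:gap}
Let $\log_2L\le a<b\le L$. Suppose that each input is either \emph{low} (in $\ran S_a$) or \emph{smooth} (in $\ran Q_b$), and that both kinds occur. Then $|\Lambda_n|\lesssim2^{-c(b-a)}$ for an absolute constant $c>0$.
\end{lemma}

\begin{proof}
Put $N=2^a$ and $r=2^{b-a}$. We may assume that $r$ is large, and we call a quantity \emph{small} if it is $O(r^{-c})$. By Lemma \ref{lem:cubic} and \eqref{smooth}, any $\kappa_4$ with a smooth entry has small integral. This settles $n=4$ and disposes of many terms in $\kappa_6$. The pairings $\av{F_iF_j}$ do not depend on time, and they vanish if one entry is low and the other smooth. We distinguish cases by the number of smooth inputs. Let $a'=\lfloor(a+b)/2\rfloor$ and $N'=2^{a'}$.

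\emph{One smooth input.} More generally, suppose that four of the six entries lie in $\ran S_{a'}$. Call their product $\Psi$, and call the other two factors $F_i,F_j$, with $f_i$ smooth.

If $\{i,j\}$ is a pair, we may replace $F_iF_j$ in the main term by $\av{F_iF_j}+D$. Here $D$ is small in $L^3(I)$, by Lemma \ref{lem:sector} at scale $N'$ and \eqref{smooth}, while $\Psi$ is bounded in $L^{3/2}(I)$. The term $\av{F_iF_j}\av\Psi$ cancels exactly those terms of \eqref{kappa} which contain $\av{F_iF_j}$. The remaining terms vanish or are small.

If $\{i,j\}$ is not a pair, only the main term matters. In its Fourier expansion all time frequencies have size $\gtrsim(rN)^2$, and the coefficients have absolute sum $O(N'^2)$. So its integral is small.

\emph{Two smooth inputs.} The previous case covers the test function $S_{a'}f_6$, so assume $S_{a'}f_6=0$. Again only the main term matters. Indeed the three low inputs cannot all be paired, and $\kappa_4$ vanishes on these three inputs and $f_6$.

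The three other frequencies have size at least $N'$, and their signed sum is $O(N)$. Two of them, $k$ and $k'$, carry the same sign, and the time frequency has size $\gtrsim|kk'|$. This is clear if the third has that sign too. Otherwise it follows from
\[
k^2+k'^2-(k+k'+O(N))^2=-2kk'+O(N|k|+N|k'|).
\]
The convolution of the absolute values of the three low Fourier transforms has $\ell^2$ norm $O(N)$. Cauchy--Schwarz in the third high frequency, and then in $k$ and $k'$, gives the bound $O(N/N')$.

In the last two cases let $\Psi$ be the product of the smooth factors. Put $\rho_{ij}=F_iF_j-\av{F_iF_j}$ if $\{i,j\}$ is a pair, and $\rho_{ij}=F_iF_j$ otherwise. Let $\Gamma=\rho_{ij}F_6$ if there are two low inputs $f_i,f_j$, and $\Gamma=\rho_{i6}$ if there is one low input $f_i$. Inspection of \eqref{kappa} shows that $\Lambda_6-\int_I\av{\Psi\Gamma}\,dt$ is small.

Let $h$ be uniformly distributed in $\{10N,20N,\dots,10RN\}$, where $R=\lfloor r^{1/2}\rfloor$. A superscript $h$ means that $B_h$ has been applied to each $f_l$. By Galilean invariance and \eqref{smooth},
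\[
\Lambda_6-\int_I\av{\Psi\,\EE\Gamma^h}\,dt\quad\text{is small.}
\]
It remains to show that $\EE\Gamma^h$ is small in $L^2(I)$ when there are three smooth inputs, and in $L^3(I)$ when there are four.

\emph{Three smooth inputs.} Suppose first that $\{i,j\}$ is a pair, and write $\rho=\rho_{ij}$. With $h'$ an independent copy of $h$,
\[
\|\chi\,\EE\Gamma^h\|_{L^2}^2=\EE\int\chi^2\av{\rho^h\overline{\rho^{h'}}\,F_6^h\overline{F_6^{h'}}}\,dt .
\]
The spatial frequencies of $\rho^h\overline{\rho^{h'}}$ are at most $4N$ in size. So we may replace $F_6^h\overline{F_6^{h'}}$ by a bounded constant plus the conjugate of $D(B_hf_6,B_{h'}f_6)$. The constant contributes only when $h=h'$, because $\chi\rho^h$ has spectrum in $\{m\ne0,\ |\tau-2hm|\le3N|m|\}$. By Lemma \ref{lem:sector} and Jensen's inequality, the other term contributes at most a constant times
\[
\Big(\EE\sum_{J\sim J'}\|P_JB_hf_6\|^2\|P_{J'}B_{h'}f_6\|^2\Big)^{1/8}\lesssim R^{-1/8}.
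\]

If $\{i,j\}$ is not a pair, we may conjugate $\Gamma$ so that the two low factors are free waves. Let $\nu=1$ if the third factor is then a free wave, and $\nu=-1$ if it is the conjugate of one. Put $\lambda=2+\nu$. On the spectrum of $\chi\Gamma$ we have $\tau=\nu m^2+O(N|m|+N^2)$, and hence
\[
\lambda\tau-m^2=2\nu m^2+O(N|m|+N^2).
\]
So $\lambda\tau-m^2$ determines $|m|$ up to $O(N)$. The boost sends $(m,\tau)$ to $(m+\lambda h,\tau+2mh+\lambda h^2)$, which preserves $\lambda\tau-m^2$. The spectra of the functions $\chi\Gamma^h$ therefore have bounded overlap, and $\|\chi\,\EE\Gamma^h\|_{L^2}\lesssim R^{-1/2}$.

\emph{Four smooth inputs.} Put $A=\EE\Gamma^h$. The frequency $k_i+h$ determines $h$. A space-time frequency of $A$ determines $(k_i+h,k_6+h)$ up to order, since the diagonal has been removed when $\{i,6\}$ is a pair. Plancherel's theorem over a full period gives $\|A\|_{L^2(I)}\lesssim R^{-1/2}$.

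Next, $\EE|F_i^h|^2=\|f_i\|^2+G$, where $G=D(g,g)$ and $g=R^{-1/2}\sum_hB_hf_i$. Thus $\|G\|_{L^3(I)}\lesssim R^{-1/4}$. The function $\Phi=(\EE|F_6^h|^2)^{1/2}$ is bounded in $L^6(I)$, and $|A|\le1+\Phi+|G|^{1/2}\Phi$ by Cauchy--Schwarz. Consequently
\[
\|A\|_{L^3}\le\|A\|_{L^2}^{1/2}\|1+\Phi\|_{L^6}^{1/2}+\|G\|_{L^3}^{1/2}\|\Phi\|_{L^6}\lesssim R^{-1/8}.\qedhere
\]
\end{proof}

We now pass from free waves to waves of bounded quadratic variation. For right-continuous $w:I\to\ran S_{L+1}$ put
\begin{gather*}
\|w\|_V^2=\sup_t\|w(t)\|^2+\sup_{s_0<s_1<\cdots}\sum_j\|w(s_{j+1})-w(s_j)\|^2,\\
\|w\|_6=\|E(t)w(t)\|_{L^6(I)},\qquad \|w\|_*=(\|w\|_6\|w\|_V)^{1/2}.
\end{gather*}
If the $w_\alpha$ take values in mutually orthogonal subspaces, then $\|\sum w_\alpha\|_V^2\le\sum\|w_\alpha\|_V^2$. Write $\Lambda_n(w)=\int_I\kappa_n(E(t)w_1(t),\dots,E(t)w_n(t))\,dt$. By H\"older's inequality,
\begin{equation}\label{holder}
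|\Lambda_6(w)|\lesssim\prod\|w_i\|_6,\qquad|\Lambda_4(w)|\lesssim L^{-1/3}\prod\|w_i\|_6 .
\end{equation}

\begin{lemma}\label{lem:transfer}
We have $\|w\|_6\lesssim\|w\|_V$. Suppose that $\|w_i\|_V\le1$, and that $|\Lambda_n|\le\delta\le1$ on every subinterval of $I$ whenever each $f_i$ is a value of $w_i$. Then $|\Lambda_n(w)|\lesssim\delta^{1/4}$.
\end{lemma}

\begin{proof}
Let $\|w\|_V\le1$. Stopping each time $w$ has moved by $2^{-j}$ gives a step function $w^j$ with $O(4^j)$ steps. Its values are values of $w$, and $\sup\|w-w^j\|\le2^{-j}$. By (A), $\|w^{j+1}-w^j\|_6^6\lesssim4^j2^{-6j}$. This gives the first claim, and also $\|w-w^j\|_6\lesssim2^{-2j/3}$. Hence $|\Lambda_n(w)|\lesssim4^j\delta+2^{-2j/3}$. Take $2^j\approx\delta^{-3/8}$.
\end{proof}

Suppose now that the $w_i$ take values in subspaces on which $|\Lambda_n|\le\delta\prod\|f_i\|$ for all subintervals. The geometric mean of Lemma \ref{lem:transfer} and \eqref{holder} is
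\begin{equation}\label{multi}
|\Lambda_6(w)|\lesssim\delta^{1/8}\prod\|w_i\|_*,\qquad|\Lambda_4(w)|\lesssim L^{-1/6}\delta^{1/8}\prod\|w_i\|_* .
\end{equation}
These bounds control Duhamel integrals. Indeed, for an orthogonal projection $\Pi$, duality on each partition of $I$ gives
\begin{equation}\label{dual}
\Big\|\Pi\int_{\min I}^tE(-s)G(s)\,ds\Big\|_V\lesssim\sup_\psi\Big|\int_I\av{G\,\overline{E(s)\psi}}\,ds\Big|,
\end{equation}
where $\psi$ runs over step functions with values in $\ran\Pi$ and $\|\psi\|_V\le1$.

\section{Stability of the truncated equation}\label{sec:trunc}

Fix $f\in X^\sigma$ with $M=\|f\|^2\le M_0$. From now on implicit constants may depend on $\sigma$ and $M_0$. Let $U_L$ solve
\begin{equation}\label{gal}
-i\partial_tU_L+\partial_x^2U_L=\omega S_L\cN(U_L),\qquad U_L(0)=S_Lf .
\end{equation}
The parameter $M$ in $\cN$ is the mass of $f$, and is the same for all $L$. This ordinary differential equation conserves mass, so $U_L$ is global. Put
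\[
d_j=\|(1+2^j|x|)^\sigma\Delta_jf\|,\qquad\eta_L=L^{-1/6}+\sum_{j\ge\log_2L-2}d_j^2 .
\]

\begin{proposition}\label{prop}
There are $c=c(\sigma)>0$ and $\eps_*=\eps_*(\sigma,M_0)>0$ such that the following holds for all $L$ sufficiently large depending on $\sigma,M_0$. Let $0=t_0<\dots<t_{n_*}$, where the intervals $I_n=[t_n,t_{n+1}]$ have length at most $1/L$. Suppose that
\begin{gather*}
\eta_L\le\eps_0\le\dots\le\eps_{n_*}\le\eps_*,\qquad\sum_n\eps_n\le\eps_*L,\\
\|U_{L'}\|_{L^6(I_n)}\le\eps_n\quad\text{for }L'=L,L+1 .
\end{gather*}
Then for $0\le t\le t_{n_*}$ and $L'=L,L+1$,
\begin{gather}
\|S_{L/4}(U_{L+1}-U_L)(t)\|+\|\widehat{U_{L+1}(t)}-\widehat{U_L(t)}\|_\infty\le2^{-cL},\label{one}\\
\|(1-S_{L/4})U_{L'}(t)\|^2\le\|(1-S_{L/8})f\|^2+1/L .\label{two}
\end{gather}
\end{proposition}

We begin by constructing the barriers, which we call \emph{cuts}. They depend only on the numbers $d_j$ and $\eps_n$. Let $c_0>0$ be a small absolute constant, fixed in Lemma \ref{lem:sum}, and set $\gamma=\frac14\min(c_0,\sigma)$ and $\beta=\gamma/10$.

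At time $t_0$, each integer $z\in[\log_2L,L]$ is a cut, of strength $\phi_0(z)=1$. At time $t_n$, let the surviving cuts be $z_1<\dots<z_r$. Put $z_0=-\infty$ and $z_{r+1}=L+1$, with $S_{-\infty}=0$ and $Q_{-\infty}=1$. The levels $0\le\ell\le L+1$ fall into \emph{cells} $p=0,\dots,r$, where $\ell$ is in cell $p=p(\ell)$ if $z_p<\ell\le z_{p+1}$.

An interval of cells $H=[p,q]$ has length $|H|=q-p$, and \emph{crosses} the cuts $z_{p+1},\dots,z_q$. For cuts $a\le b$, let $H_{a,b}$ be the interval which crosses exactly the cuts in $[a,b]$, and write $H_a=H_{a,a}$. The projections
\[
\Pi_{[p,q]}=(Q_{z_p}-Q_{z_{p+1}})(S_{z_{q+1}}-S_{z_q}),\qquad0\le p\le q\le r,
\]
are mutually orthogonal and sum to $S_{L+1}$. Each is dominated by
\[
\Pi^{[p,q]}=(1-Q_{z_{p+1}})(1-S_{z_q}).
\]

Let $C_*=C_*(\sigma,M_0)$ be large. Put $\mu_n(0)=C_*\eps_n$, and $\mu_n(\ell)=C_*\sum_{|j-\ell|\le2}d_j^2$ for $\ell>\lceil\log_2L\rceil$. Put $\mu_n(\ell)=0$ otherwise. Then $\sum_\ell\mu_n(\ell)\lesssim\eps_n$. Define the nearby mass and the weight of $H$ by
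\[
m_n(H)=\sum_\ell2^{-\beta\dist(p(\ell),H)}\mu_n(\ell),\qquad W_n(H)=(1+|H|)^{-12}\,2^{-\gamma\phi_n(H)},
\]
where $\phi_n(H)$ is the total strength of the cuts crossed by $H$. The cuts evolve by the rule
\begin{equation}\label{rule}
\phi_{n+1}(z)=\phi_n(z)-m_n(H_z),\qquad z\text{ is removed if }\phi_{n+1}(z)<\tfrac12 .
\end{equation}
Thus $|H|/2\le\phi_n(H)\le|H|$.

Summing geometric series, we find
\begin{equation}\label{env}
\sum_{p\in H}m_n([p,p])\lesssim m_n(H),\qquad\sum_zm_n(H_z)\lesssim\eps_n .
\end{equation}
Also $m_n(H')\le2^{\beta d}m_n(H)$ if every cell of $H'$ is within $d$ of $H$. A removed cut has lost strength at least $1/2$, so by \eqref{env} only $O(\sum\eps_n)$ cuts are ever removed. If $\eps_*$ is small, it follows that
\begin{equation}\label{survive}
\text{all but at most $L/10$ of the integers in $[1,L]$ survive as cuts.}
\end{equation}
Removing cuts only shortens distances, and $m_n(H)\le\sum m_n(H_z)$, the sum being over the cuts crossed by $H$. Hence if $a\le b$ survive to time $t_{n+1}$,
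\begin{equation}\label{mono}
m_{n+1}(H_{a,b})\ge m_n(H_{a,b}),\qquad W_{n+1}(H_{a,b})\ge2^{\gamma m_n(H_{a,b})}W_n(H_{a,b}).
\end{equation}
The same holds with $b$ replaced, on each side, by the largest surviving cut.

We now work on one step $I_n$, or an initial part of it, and drop the index $n$. Say that $w$ is \emph{$Y$-adapted} if $w=\sum_Hw_H$, where the $w_H$ take values in mutually orthogonal subspaces, $w_{[p,q]}$ takes values in $\ran Q_{z_p}\cap\ran S_{z_{q+1}}$, and
\[
\|w_H\|_V\le Ym(H)^{1/2}W(H)\quad(H\ne[0,0]),\qquad\|w_{[0,0]}\|_*\le Ym([0,0])^{1/2}.
\]
The bottom piece $w_{[0,0]}$ may have large mass. By \eqref{env}, the sum of any collection of the other pieces with intervals inside $J$ has $V$ norm $O(Ym(J)^{1/2})$.

\begin{lemma}\label{lem:sum}
Let the inputs of $\cN$ be $E(t)w_i(t)$, with each $w_i$ being $Y$-adapted and $Y\ge1$. Expand them into pieces. Let $\cN_H$ be the sum of those terms whose input intervals have convex hull $H=[p,q]$. Then $\cN_H\in\ran S_{z_{q+1}+3}$, and for $\psi$ with values in $\ran S_{L+1}$,
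\[
\Big|\int\av{\cN_H\overline{E(t)\psi}}\,dt\Big|\lesssim Y^5\eps_n\,m(H)^{3/2}W(H)\|\psi\|_V .
\]
If $Q_{z_{p'+1}}\psi=0$ for some $p'<p$, the bound improves by the factor $2^{-c_0(p-p')}$.
\end{lemma}

\begin{proof}
The support statement is clear. In each term let $J$ be the longest input interval, taking the first such input in case of a tie. Each other input either has its interval inside $J$, or has an interval $J_i\not\subset J$. For an input of the first kind we sum all the permitted pieces into one function before estimating, keeping only the bottom piece separate. The permitted pieces do not depend on the choices for the other inputs. The sum has $V$ norm $O(Ym(H)^{1/2})$.

Let $g$ be the number of cuts crossed by $H$ but by none of $J,J_i$. These cuts form at most four runs, so one run contains at least $g/4$ of them. Every input lies on one side of this run, and both sides occur, so Lemma \ref{lem:gap} applies. If $Q_{z_{p'+1}}\psi=0$, Lemma \ref{lem:leibniz} applies as well. Use the better of the two gains in \eqref{multi}, and recall that $m(H)\lesssim\eps_n$ and $L^{-1/6}\le\eps_n$. For a suitable absolute $c_0$, the term is bounded by a constant times
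\[
Y^5\eps_n\,m(H)^{3/2}\,2^{-c_0g}\,W(J)\prod_iW(J_i)\,\|\psi\|_V,
\]
with the extra factor $2^{-c_0(p-p')}$ where it is claimed.

Put $\rho=g+\sum|J_i|$. We have $\phi(J)+\sum\phi(J_i)\ge\phi(H)-g$ and $|H|\le5|J|+g$. Since $\gamma\le c_0/4$, it follows that
\[
2^{-c_0g}W(J)\prod W(J_i)\lesssim W(H)(1+\rho)^{-12}.
\]
Every endpoint of $J$ or of a $J_i$ is within $2\rho$ of an endpoint of $H$. So there are $O((1+\rho)^{10})$ configurations with a given $\rho$, and the sum converges.
\end{proof}

Let $\mathcal D(t)=\int_{t_n}^tE(-s)\cN\,ds$, with inputs as in the lemma. We claim that for each $H'=[p',q']$,
\begin{equation}\label{out}
\|\Pi^{H'}S_{L+1}\mathcal D\|_V\lesssim Y^5\eps_n\,m(H')^{3/2}W(H').
\end{equation}
Write $H=[p'-i,q'+j]$ and $i_-=\max(-i,0)$. By the support statement only $j\ge-3$ contributes, and by \eqref{dual} we may use the factor $2^{-c_0i_-}$. At most $i_-+3$ cuts are crossed by $H'$ but not by $H$, and at least $i+j$ are crossed by $H$ but not by $H'$. Therefore
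\[
2^{-c_0i_-}W(H)\lesssim2^{-\gamma(|i|+|j|)/2}W(H').
\]
Since $m(H)\le2^{\beta(|i|+|j|)}m(H')$, summation in $i$ and $j$ gives \eqref{out}. If every hull which occurs has $q=r$, and $q'=r$, the same argument proves \eqref{out} with $1-Q_{z_{p'+1}}$ in place of $\Pi^{H'}$.

\begin{proof}[Proof of Proposition~\ref{prop}]
By shortening the partition, it suffices to treat $t=t_{n_*}$. Let $w^{L'}=E(-t)U_{L'}$, let $w$ denote either $w^L$ or $w^{L+1}$, and put $v=w^{L+1}-w^L$. We prove by induction on $n$ that, for all cuts $a\le b$ surviving at time $t_n$,
\begin{gather}
\big|\|(1-S_a)w(t_n)\|^2-\|(1-S_a)w(0)\|^2\big|\le\sum_{k<n}m_k(H_a)^2,\label{h1}\\
\|(1-Q_a)(1-S_b)w(t_n)\|\le m_n(H_{a,b})^{1/2}W_n(H_{a,b}),\label{h2}\\
\|(1-Q_a)S_Lv(t_n)\|\le m_n(H_{a,z_r})^{1/2}W_n(H_{a,z_r}).\label{h3}
\end{gather}
Since $a$ has survived, $\sum_{k<n}m_k(H_a)\le1/2$. So by \eqref{mono} the right side of \eqref{h1} is at most $m_n(H_a)$.

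\emph{The initial time.} Only \eqref{h2} needs proof. On the range of $S_\ell-S_{\ell-1}$ with $\ell>a$, the operator $Q_a$ averages the Fourier transform over dyadic intervals of length $2^a$. For $|h|\le2^a$ we have $\|(B_h-1)\Delta_jf\|\lesssim2^{\sigma(a-j)}d_j$. Hence
\[
\|(1-Q_a)(S_\ell-S_{\ell-1})f\|^2\lesssim4^{-\sigma(\ell-a)}\mu_0(\ell)/C_* .
\]
Summing over $\ell>b$ gives \eqref{h2} if $C_*$ is large. We also take $C_*$ large enough that $\|(S_\ell-S_{\ell-1})f\|^2\le\mu_0(\ell)$ for $\ell>\lceil\log_2L\rceil$.

\emph{The solution is adapted.} Assume the three bounds at time $t_n$, and put $w_H=\Pi_Hw$. By \eqref{holder}, \eqref{dual} and the hypothesis,
\begin{equation}\label{Vbound}
\|w\|_{V(I_n)}\lesssim1 .
\end{equation}
The bottom piece is $S_{z_1}w$, and $S_{z_1}$ is bounded on $L^6$. So $\|w_{[0,0]}\|_*^2\lesssim\eps_n$, and this quantity is at most $\mu_n(0)$ if $C_*$ is large. We now fix $C_*$.

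For every other $H$ we have $\|w_H(t_n)\|\lesssim m(H)^{1/2}W(H)$. This is \eqref{h2} if $|H|\ge1$. If $H$ is a single cell, it follows from \eqref{h1} at the cuts bounding that cell. Let $Y(t)\ge1$ be the least constant for which $w$ is adapted on $[t_n,t]$ with these pieces. It is continuous in $t$, and \eqref{out} gives $Y\le C+C\eps_nY^5$. If $\eps_*$ is small, then $Y\lesssim1$ on all of $I_n$.

\emph{Propagation of \eqref{h2}.} By \eqref{out}, with $H=H_{a,b}$,
\[
\|\Pi^Hw(t_{n+1})\|\le m_n(H)^{1/2}W_n(H)\big(1+C\eps_nm_n(H)\big).
\]
The last factor is at most $2^{\gamma m_n(H)}$, so \eqref{mono} gives \eqref{h2} at $t_{n+1}$. The same estimate shows that $\|\Pi^Hw\|_{V(I_n)}\lesssim m_n(H)^{1/2}W_n(H)$ for $|H|\ge1$.

\emph{Propagation of \eqref{h3}.} The function $S_Lv$ is driven by $S_L(\cN(U_{L+1})-\cN(U_L))$. This is a sum of multilinear terms, each with one input $v$ and the other inputs $w^L$ or $w^{L+1}$. Decompose $v$ into the pieces
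\[
v_{[p,r]}=(Q_{z_p}-Q_{z_{p+1}})v,
\]
assigning to each an interval which reaches the top cell. The piece $v_{[r,r]}$ is the difference of the corresponding pieces of $w^{L+1}$ and $w^L$. For $p<r$, since $(1-S_L)v=(1-S_L)w^{L+1}$,
\[
\|v_{[p,r]}\|_V\le\|(1-Q_{z_{p+1}})S_Lv\|_V+\|\Pi^{[p,r]}w^{L+1}\|_V,
\]
and the last term has just been bounded. All hulls now have $q=r$, so the variant of \eqref{out} applies. The same continuity argument shows that $v$ is $O(1)$-adapted on $I_n$. Then \eqref{h3} at $t_{n+1}$ follows from \eqref{mono}, as before.

\emph{Propagation of \eqref{h1}.} Let $a=z_p$ and $w^+=(1-S_a)w$. Because $\kappa_4(Ew^+)$ and $\kappa_6(Ew^+)$ are real, the increment of $\|w^+\|^2$ is at most
\[
2\Big|\int_{I_n}\av{(\cN(Ew)-\cN(Ew^+))\overline{Ew^+}}\,dt\Big| .
\]
Expand the difference so that each term has one input $S_aw$ and the others $w$ or $w^+$. All of these are $O(1)$-adapted. A hull $H=[p_0,q_0]$ has $p_0<p$, and it contributes only if $q_0\ge p-3$. We may then replace the test function by $S_{z_{q_0+1}+3}w^+$. This involves only pieces whose top cell lies in $[p,q_0+3]$, so its $V$ norm is $O(m(H)^{1/2})$ by \eqref{env}. By Lemma \ref{lem:sum}, the increment is at most
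\[
C\eps_n\sum_{\dist(p,H)\le3}m(H)^2W(H)\lesssim\eps_n\,m(H_a)^2 .
\]
For small $\eps_*$ this proves \eqref{h1} at $t_{n+1}$ and completes the induction.

\emph{Conclusion.} By \eqref{survive} there is a final cut $a\in[L/4,L/2]$, with at least $2L/5$ final cuts above it. So \eqref{h2} and \eqref{h3} give $\|(1-Q_a)v\|\le2^{-\gamma L/5}$. Moreover $S_{L/4}Q_a=0$, and $\|\widehat{Q_av}\|_\infty\lesssim2^{-L/8}$ by \eqref{smooth}. This proves \eqref{one}.

There are also at least $L/50$ final cuts in $[L/8,L/4]$. By \eqref{env}, one of them has $m_{n_*}(H_a)\le1/L$. Now \eqref{h1} gives \eqref{two}.
\end{proof}

\section{Global stability of the quintic equation}

The proposition requires $\sum\eps_n$ to be a small multiple of $L$, which at first holds only for a short time. But its conclusion implies compactness, and compactness makes the $\eps_n$ tend to zero. So the time already covered costs nothing, and the argument can be repeated.

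\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:low}]
Let $\mathcal K\subset X^\sigma$ be a compact set of admissible data, and let $M_0$ be the largest value of $\|f\|^2$ on it. All limits below are as $L\to\infty$, uniformly for $f\in\mathcal K$. In particular $\eta_L\to0$. Call $T\ge0$ \emph{regular} if, for all large $L$ and all $f\in\mathcal K$, the hypotheses of Proposition \ref{prop} hold for some partition of $[0,T]$ into $O_T(L)$ steps. Clearly $0$ is regular.

\emph{Step 1: convergence.} Let $T$ be regular. For $L''\ge L$, \eqref{one} gives $\|S_{L/4}(U_{L''}-U_L)\|\lesssim2^{-cL}$ on $[0,T]$. By mass conservation and \eqref{two},
\[
\|(1-S_{L/4})U_{L''}\|^2\le M-\|S_{L/4}U_L\|^2+C2^{-cL}\lesssim\|(1-S_{L/8})f\|^2+1/L .
\]
Hence $U_L$ converges in $C([0,T];L^2)$. Also $\|(1-S_j)U_L(t)\|\to0$ as $j\to\infty$, uniformly in $L$, $f$ and $t\in[0,T]$.

Let $I=[t',t'']\subset[0,T]$ have length at most $1/L$, and let $L'=L$ or $L+1$. Apply Bernstein's inequality to $S_jU_{L'}(t')$ and (A) to the remainder. This shows that the free evolution of $U_{L'}(t')$ is $o(1)$ in $L^6(I)$. By \eqref{holder} and \eqref{dual},
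\[
\|U_{L'}\|_{L^6(I)}\le o(1)+C\|U_{L'}\|_{L^6(I)}^5+C\|U_{L'}\|_{L^6(I)}^3 .
\]
By continuity in $t''$, $\|U_{L'}\|_{L^6(I)}=o(1)$. Thus $[0,T]$ can be divided into at most $TL+1$ steps with a common value $\eps_n=\eps(L)$, where $\eta_L\le\eps(L)\to0$.

\emph{Step 2: a bound at large mass.} Suppose that \eqref{two} holds at a time $t'$, and let $J=[t',t'+c_1/L]$. We may assume $c_1\le1$. We claim that
\begin{equation}\label{large}
\|U_{L'}\|_{L^6(J)}\le C_2(M_0)
\end{equation}
for large $L$. Let $u$ be the smooth solution of \eqref{NLS} with $u(t')=S_{L/4}U_{L'}(t')$. By (B) with $R=2^{L/2}$, we have $\|u\|_{L^6(J)}\le C_1$. Conservation of energy gives $\|u(t)\|_{H^1}\lesssim2^{L/4}$; in the focusing case this uses the sharp Gagliardo--Nirenberg inequality. By Sobolev embedding, $(1-S_{L'})u$ is therefore $o(1)$ in $L^6(J)$.

Remove the phase from $u$ as in \eqref{ren}, and apply $S_{L'}$. The resulting function $\tilde U$ is bounded in $L^6(J)$. By \eqref{holder} it solves the equation for $U_{L'}$ up to an error whose Duhamel integral is $o(1)$ in $V$. The difference between the two values of $M$ is harmless here, because of the factor $L^{-1/3}$. By \eqref{two}, $\|\tilde U(t')-U_{L'}(t')\|=o(1)$.

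Divide $J$ into $O(1)$ intervals on which the $L^6$ norm of $\tilde U$ is at most a small constant $\delta_0$. On each of them in turn, $y=\|E(-t)(U_{L'}-\tilde U)\|_V$ satisfies
\[
y\le o(1)+C\big((\delta_0+y)^4+(\delta_0+y)^2\big)y .
\]
A continuity argument gives $y=o(1)$, and \eqref{large} follows.

\emph{Step 3: continuation.} By \eqref{large}, $J$ can be divided into at most $C_3$ steps on which both $U_L$ and $U_{L+1}$ have $L^6$ norm at most $\eps_*$. Here $C_3$ depends only on $\sigma$ and $M_0$. Put $\delta=c_1/(2C_3)$.

Let $T$ be regular. Start with the partition of $[0,T]$ from Step 1, and append such intervals $J$ one at a time, with $\eps_n=\eps_*$ on the new steps. Until $T+\delta$ is reached,
\[
\sum\eps_n\le\eps(L)(TL+1)+\eps_*(L/2+C_3+1)\le\eps_*L
\]
for large $L$. So at each stage Proposition \ref{prop} supplies \eqref{two} at the left endpoint of the next interval, as Step 2 requires. Thus $T+\delta$ is regular. Since $\delta$ does not depend on $T$, every $T$ is regular.

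\emph{Step 4: the phase.} Put
\[
\theta_L(t)=\int_0^t(3\kappa_4(U_L)+6M^2)\,ds,\qquad u_L=e^{i\omega\theta_L}U_L .
\]
On each step, $\kappa_4(U_{L+1})-\kappa_4(U_L)$ is a sum of four terms with one entry $U_{L+1}-U_L$. Lemmas \ref{lem:cubic} and \ref{lem:transfer}, together with \eqref{one} and \eqref{Vbound}, give
\begin{equation}\label{phase}
\sup_{0\le t\le T}|\theta_{L+1}(t)-\theta_L(t)|\lesssim_TL\,2^{-cL/8}.
\end{equation}
Hence $u_L$ converges in $C([0,T];L^2)$, uniformly on $\mathcal K$, to a limit $u$ with $\|u(t)\|=\|f\|$.

Each $u_L$ depends continuously on $f$. So $f\mapsto u$ is continuous on every compact set of admissible data in $X^\sigma$, and is therefore continuous. Suppose that $f$ is smooth. Since $\cN$ is locally Lipschitz on the algebra $H^1$, Gronwall's inequality shows that $U_L$ converges in $C([0,T];H^1)$ to the smooth solution of \eqref{ren}. So $u$ is the smooth solution of \eqref{NLS}. The extension is unique by density, and negative times follow from the symmetry $u(t)\mapsto\bar u(-t)$. This proves Theorem \ref{thm:main}.

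Finally, $u_L$ depends only on $S_Lf$ and $\|f\|$. By \eqref{one} and \eqref{phase}, the Fourier coefficients of $u-u_L$ are at most $2^{-cL/10}$ on $[0,T]$ for large $L$. Taking $L=\lfloor\log_2N\rfloor$ proves Theorem \ref{thm:low}, after decreasing $c$.
\end{proof}

\begin{remark}
Apart from providing the summable envelope $d_j^2$, the hypothesis $f\in X^\sigma$ was used only to verify \eqref{h2} at the initial time. For general $L^2$ data there is no almost invariance under Galilean boosts, and the projections $Q_a$ carry no information. A natural substitute for the scale of smoothness is the number of Fourier modes which a wave occupies. One would then need a version of Lemma \ref{lem:gap} for arbitrary sets of integers, with a power gain in the ratio of their cardinalities and at most a logarithmic loss. We have not been able to prove such an estimate.
\end{remark}

\begin{thebibliography}{99}

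\bibitem{BC} H. Bahouri and J.-Y. Chemin, \emph{\'Equations de transport relatives \`a des champs de vecteurs non-lipschitziens et m\'ecanique des fluides}, Arch. Rational Mech. Anal. 127 (1994).

\bibitem{Bony} J.-M. Bony, \emph{Second microlocalization and propagation of singularities for semilinear hyperbolic equations}, in Hyperbolic Equations and Related Topics, Academic Press, 1986.

\bibitem{B} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I}, Geom. Funct. Anal. 3 (1993).

\bibitem{CCT} M. Christ, J. Colliander and T. Tao, \emph{Instability of the periodic nonlinear Schr\"odinger equation}, arXiv preprint, 2003.

\bibitem{DFGGL} Y. Deng, C. Fan, S. Guo, Z. Guo and Y. Luo, \emph{Sharp Strichartz estimates on the one-dimensional torus}, arXiv:2609.18670.

\bibitem{D} B. Dodson, \emph{Global well-posedness for the mass-critical nonlinear Schr\"odinger equation on $\T$}, arXiv:2607.02257.

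\bibitem{GV} J. Ginibre and G. Velo, \emph{On a class of nonlinear Schr\"odinger equations II}, J. Funct. Anal. 32 (1979).

\bibitem{HHK} M. Hadac, S. Herr and H. Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).

\bibitem{HK} S. Herr and B. Kwak, \emph{Strichartz estimates and global well-posedness of the cubic NLS on $\T^2$}, Forum Math. Pi 12 (2024).

\bibitem{K} N. Kishimoto, \emph{Remark on the periodic mass critical nonlinear Schr\"odinger equation}, arXiv:1203.6375.

\bibitem{SY} N. Skouloudis and J. Yu, \emph{Strichartz estimates and small-mass global well-posedness for the periodic quintic NLS in 1D}, arXiv:2606.00389.

\bibitem{Tao} T. Tao, \emph{Global regularity of wave maps I}, Int. Math. Res. Not. (2001).

\bibitem{XYZ} F. Xu, B. Yang and L. Zhang, \emph{Sharp Strichartz estimates and global well-posedness for the periodic quintic nonlinear Schr\"odinger equation}, arXiv:2612.46708.

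\bibitem{Y} V. I. Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963).

\end{thebibliography}

\end{document}
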